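\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mb}[1]{{\mathbf #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\renewcommand{\Cap}{\operatorname{Cap}}
\newcommand{\pcap}{\operatorname{cap}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\oD}{\overline{\mc D}}

\begin{document}

\title[A Dirichlet principle for arbitrary Markov chains]
{A Dirichlet principle for arbitrary irreducible Markov chains
and sharp recurrence criteria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Dirichlet principle for the capacity between any two
disjoint sets, valid for every irreducible Markov chain on a countable
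state space. It is obtained from the inf-sup formula of Gaudilli\`ere
and Landim, in which one set must have a finite complement, by
confining the supremum between two obstacles. Its dual form admits
arbitrary test flows. Without the obstacles the formula can be wrong by
a factor $2$, but never by more, and we determine when it is exact. As
applications we extend the criteria of Lyons and Nash-Williams to
non-reversible chains, and we find the optimal logarithmic moment
condition for the recurrence of planar cycle random walks.
\end{abstract}

\maketitle

\section{Introduction}

The potential theory of a reversible Markov chain is governed by one
functional, the Dirichlet form. The capacity between any two sets is its
minimum under boundary conditions, and the classical criteria of
Nash-Williams \cite{nw} and Lyons \cite{ly} for recurrence and
transience follow from this principle and from its dual.

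Without reversibility the minimum becomes a saddle point. Formulas of
this type were found by Pinsky \cite{pi} for diffusions, and by Doyle
\cite{do} and Gaudilli\`ere and Landim \cite{gl} for Markov chains.
Slowik \cite{sl} proved the corresponding Thomson principle, and Landim,
Mariani and Seo \cite{lms} carried both principles to diffusions. Seo
\cite{se} allowed test flows which are not divergence free, at the price
of an error term containing the unknown equilibrium potential. These
results are now standard in metastability \cite{la}. Variational
formulas of this kind have also recently decided the type of Jackson
networks \cite{po} and of the randomly oriented Manhattan lattice
\cite{bp}.

The principle of \cite{gl} assumes that the chain has a stationary
measure and that one of the two sets has a finite complement. As far as
we know, no exact formula has been given for a general chain. There is a
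real obstruction: a non-reversible chain can carry a current from
infinity to infinity, and the formula of \cite{gl} then fails, already
for a biased walk on $\bb Z$.

In this article we remove both assumptions. We construct one functional,
independent of the two sets, whose minimum under the usual boundary
conditions is the capacity. Even on a finite state space it is smaller
than the functional of \cite{gl}, and it gives upper bounds from
arbitrary test flows with an explicit error term. We also settle what
happens to the original formula in infinite volume. It holds up to the
optimal factor $2$, and it is exact if and only if a Liouville property
holds.

In the last section we apply these results to recurrence. We obtain a
necessary and sufficient condition for transience in terms of flows, and
a cutset criterion. For planar cycle random walks we weaken the second
moment condition of \cite{gl} by one logarithm, and we show that no
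higher power of the logarithm can be gained.

\section{Notation and main results}
\label{sec2}

Let $r(x,y)$, $x\neq y$, be the jump rates of an irreducible Markov
process on a countable set $E$. Put $\lambda(x)=\sum_y r(x,y)<\infty$,
$p(x,y)=r(x,y)/\lambda(x)$ and $(Pf)(x)=\sum_y p(x,y)f(y)$, so that the
generator is $L=\lambda(P-I)$. All probabilities $\bb P_x$ refer to the
jump chain $X_n$, and explosion plays no role.

Fix a positive measure $\mu$, and set $M(x)=\mu(x)\lambda(x)$ and
$c(x,y)=\mu(x)r(x,y)$. We assume only that $\mu$ is \emph{excessive}:
\[
\sum_{x\in E}c(x,y)\;\le\;M(y)\;,\quad y\in E\;.
\]
It is \emph{stationary} if equality holds for all $y$. An excessive
measure always exists: take for $M$ the invariant measure of $X_n$ in
the recurrent case, and $M=\sum_n p^n(o,\cdot)$ for some site $o$ in the
transient case.

The adjoint chain $X^*_n$ jumps from $x$ to $y$ with probability
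$p^*(x,y)=c(y,x)/M(x)$ and is killed with the remaining probability.
Objects attached to it carry a star; for instance $L^*=\lambda(P^*-I)$.
Let $C_c$ be the space of finitely supported functions and
$\<f,g\>_\mu=\sum_x\mu(x)f(x)g(x)$. Then
$\<f,Lg\>_\mu=\<L^*f,g\>_\mu$ if one function is in $C_c$ and the other
is bounded. The energy of a function is
\[
D(f)\;=\;\frac12\sum_{x,y}c(x,y)[f(y)-f(x)]^2
\;+\;\frac12\sum_y\Big\{M(y)-\sum_xc(x,y)\Big\}f(y)^2\;,
\]
and $D(f)=\<f,-Lf\>_\mu$ for $f\in C_c$.

Let $T_A=\inf\{n\ge0:X_n\in A\}$ and $T^+_A=\inf\{n\ge1:X_n\in A\}$.
Throughout, $A$ and $B$ are disjoint subsets of $E$, and $B$ may be
empty. Put
\[
V_{A,B}(x)=\bb P_x[T_A<T_B]\;,\quad V^*_{A,B}(x)=\bb P^*_x[T_A<T_B]\;,
\quad F_{A,B}=\tfrac12\big(V_{A,B}+V^*_{A,B}\big)\;.
\]

\begin{definition}
If $A$ is finite, the capacity between $A$ and $B$ is
\[
\Cap(A,B)\;=\;\sum_{a\in A}M(a)\,\bb P_a[T_B\le T_A^+]
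\;=\;\sum_{a\in A}\mu(a)\,(-LV_{A,B})(a)\;.
\]
If $A$ is infinite, $\Cap(A,B)$ is the supremum of $\Cap(A',B)$ over the
finite sets $A'\subset A$.
\end{definition}

An escape to infinity thus counts as a visit to $B$. For a reversible
chain this is the usual wired effective conductance. The definition in
\cite{gl} is $\pcap(A,B)=\sum_{a\in A}M(a)\bb P_a[T_B<T^+_A]$. By Lemma
\ref{basic} below, $\pcap(A,B)=\Cap(A,B)$ whenever $B$ is reached almost
surely, in particular in the setting of \cite[Theorem 2.4]{gl}. In all
cases $\Cap(A,B)$ is the limit of finite volume capacities which appears
in \cite[Lemma 2.3]{gl}.

For $F\in C_c$ with values in $[0,1]$, let $m_F=\min\{F,1-F\}$ and
\begin{equation}
\label{DF}
\mc D(F)\;=\;\sup_{H\,:\,|H-F|\le m_F}
\big\{2\<-L^*F,H\>_\mu-D(H)\big\}\;.
\end{equation}
The constraint says that $H$ and $2F-H$ both take values in $[0,1]$. It
forces $H\in C_c$. For an arbitrary $F:E\to[0,1]$, let
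\[
\oD(F)\;=\;\inf\,\liminf_{n\to\infty}\mc D(F_n)\;,
\]
where the infimum runs over the sequences $F_n:E\to[0,1]$ in $C_c$ which
converge pointwise to $F$. The functional $\oD$ is lower semicontinuous
for pointwise convergence. Our main result is proved in Section
\ref{sec3}.

\begin{theorem}
\label{main}
For any two disjoint subsets $A$, $B$ of $E$,
\begin{equation}
\label{main1}
\Cap(A,B)\;=\;\min_F\,\oD(F)\;,
\end{equation}
where $F:E\to[0,1]$ ranges over the functions equal to $1$ on $A$ and to
$0$ on $B$. The minimum is attained at $F_{A,B}$. If $A$ is finite, then
also
\begin{equation}
\label{main2}
\Cap(A,B)\;=\;\inf_F\ \sup_{|H-F|\le m_F}
\big\{2\<-L^*F,H\>_\mu-D(H)\big\}\;,
\end{equation}
where $F$ ranges over the finitely supported functions of this class.
\end{theorem}

In \cite[Theorem 2.4]{gl}, $\mu$ is stationary, $B^c$ is finite, and the
same expression is maximized over all $H$ which are constant on $A$ and
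on $B$. Our constraint implies this one, so every $[0,1]$-valued test
function gives at least as good a bound in \eqref{main2}.

In the reversible case the expression in braces equals $D(F)-D(H-F)$,
and $\mc D=D$. The functional $\oD$ is then $D$ on the closure of $C_c$
and $+\infty$ elsewhere. Thus the passage from $\mc D$ to $\oD$ only
expresses the boundary condition at infinity, which is already needed
for reversible chains.

The bound $m_F$ cannot be replaced by $\kappa m_F$ with $\kappa<1$.
Consider the cycle $a\to x\to b\to a$ with unit rates and $\mu=1$, for
which $\Cap(\{a\},\{b\})=1$. If $F(x)=1/2$ and $H=F+t\mb 1_x$, the
expression in braces equals $3/4-t-t^2$, which is less than $1$ unless
$t=-1/2$.

\subsection{Flows}

From now on, except in Section \ref{sec3}, $\mu$ is stationary. We use
the notation of \cite{gl}. Let $S=(L+L^*)/2$, and let $c_s(x,y)$ and
$c_a(x,y)$ be the half sum and the half difference of $c(x,y)$ and
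$c(y,x)$. An arc is a pair $(x,y)$ with $c_s(x,y)>0$. A flow is an
antisymmetric function $\varphi$ on arcs such that
$\sum_y|\varphi(x,y)|<\infty$ for each $x$. Put
\[
(\dv\varphi)(x)=\sum_y\varphi(x,y)\;,\qquad
\<\varphi,\psi\>=\frac12\sum_{(x,y)}
\frac{\varphi(x,y)\,\psi(x,y)}{c_s(x,y)}\;,\qquad
\|\varphi\|^2=\<\varphi,\varphi\>\;.
\]
A function $f$ which is bounded or has finite energy defines the flows
\[
\Psi_f(x,y)=c_s(x,y)[f(x)-f(y)]\;,\qquad
\Upsilon_f(x,y)=c_a(x,y)[f(x)+f(y)]\;,
\]
and $\Phi_f=\Psi_f+\Upsilon_f$. Note that $\|\Psi_f\|^2=D(f)$ and
$\Phi_f(x,y)=f(x)c(x,y)-f(y)c(y,x)$.

\begin{theorem}
\label{flows}
For every $F\in C_c$ with values in $[0,1]$,
\begin{equation}
\label{flows1}
\mc D(F)\;=\;\min_\varphi\Big\{D(F)+\|\Upsilon_F-\varphi\|^2
+2\sum_{x\in E}m_F(x)\,|(\dv\varphi)(x)|\Big\}\;,
\end{equation}
where $\varphi$ ranges over all flows. Hence, for $A$ finite and $B$
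arbitrary, $\Cap(A,B)$ is the infimum of the expression in braces over
all flows $\varphi$ and all $F$ as in \eqref{main2}.
\end{theorem}

In contrast with \cite[Theorem 5.3]{se}, the price of the divergence
depends only on the test function.

When the chain returns to $B$, the flow formula of \cite[Theorem
2.7]{gl}, proved there for finite $E$, holds without the envelope even
if $A$ is infinite. The next result covers all recurrent chains and all
pairs of disjoint nonempty sets.

\begin{theorem}
\label{rec}
Assume that $X$ and $X^*$ reach $B$ almost surely from every site, and
let $A\subset B^c$ be arbitrary. Then
\[
\Cap(A,B)\;=\;\inf_F\,\inf_\varphi\,\|\Phi_F-\varphi\|^2\;,
\]
where $F$ is bounded, equal to $1$ on $A$ and to $0$ on $B$, and where
$\dv\varphi$ vanishes off $A\cup B$ and is summable over $A$ with sum
$0$. If the capacity is finite, the unique minimizer is $F=F_{A,B}$,
$\varphi=\Phi_F-\Psi_{V_{A,B}}$.
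\end{theorem}

\subsection{The formula without obstacles}

For a finite nonempty set $A$, the direct extension of the formula of
\cite{gl} is
\[
\Gamma(A,B)\;=\;\inf_F\,\sup_H\,\big\{2\<-L^*F,H\>_\mu-D(H)\big\}\;.
\]
Here $F,H\in C_c$ vanish on $B$, $F$ equals $1$ on $A$, and $H$ is
constant on $A$.

\begin{theorem}
\label{two}
For $A$ finite and nonempty, and $B$ arbitrary,
\[
\Cap(A,B)\;\le\;\Gamma(A,B)\;\le\;2\Cap(A,B)\;.
\]
Both constants are optimal.
\end{theorem}

A sharp factor $2$ also occurs in the estimate of hitting probabilities
by Martin capacities \cite{bpp}, which is formulated through the Green
function rather than the generator.

For $B\neq\varnothing$, let $\mc H_B$ be the completion, for the norm
$D^{1/2}$, of the functions of $C_c$ which vanish on $B$. By
irreducibility it is a Hilbert space of functions in which point
evaluations are continuous. We say that $B$ has the \emph{Liouville
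property} if each of the equations $LH=0$ on $B^c$ and $L^*H=0$ on $B^c$
has only the zero solution in $\mc H_B$.

\begin{theorem}
\label{liou}
Let $B\neq\varnothing$. The identity $\Gamma(A,B)=\Cap(A,B)$ holds for
all finite nonempty $A\subset B^c$ if and only if $B$ has the Liouville
property. This is the case if $X$ and $X^*$ reach $B$ almost surely from
every site, and also if $L$ satisfies a sector condition:
$\<f,Lg\>_\mu^2\le C_0D(f)D(g)$ for $f,g\in C_c$.
\end{theorem}

The link between a loss of energy and the non-uniqueness of finite
energy solutions is known for elliptic operators with a divergence free
drift; see Zhikov \cite{zh}.

\subsection{Lower bounds on the capacity}

For $A$ finite and nonempty, let
\[
\mc R(A,B)\;=\;\inf_g\,\inf_\psi\,\big\{D(g)+\|\psi-\Upsilon_g\|^2\big\}\;,
\]
where $g$ has finite energy and vanishes on $A$, and where $\dv\psi$
vanishes off $A\cup B$ and has sum $1$ over $A$. This is an infinite
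volume version of the Thomson functional of \cite{sl}. No condition is
imposed on $g$ at infinity.

\begin{theorem}
\label{thom}
With the convention $1/0=\infty$,
\[
\frac1{2\Cap(A,B)}\;\le\;\mc R(A,B)\;\le\;\frac1{\Cap(A,B)}\;.
\]
Both constants are optimal.
\end{theorem}

\section{An obstacle problem and proof of Theorem \ref{main}}
\label{sec3}

In this section $\mu$ is only excessive. Fix finite sets $K_n$
increasing to $E$, and put $B_n=B\cup K_n^c$. When $A$ is finite we take
$n$ so large that $A\subset K_n$. We drop the indices of $V_{A,B}$ and
$V^*_{A,B}$ when no confusion can arise. Recall that $LV=L^*V^*=0$ off
$A\cup B$. Reversing paths gives, for $a\in A$ and $b\in B$,
\begin{equation}
\label{rev}
M(a)\,\bb P_a[T_B<T_A^+,\,X_{T_B}=b]\;=\;
M(b)\,\bb P^*_b[T_A<T_B^+,\,X^*_{T_A}=a]\;.
\end{equation}

\begin{lemma}
\label{basic}
\textup{(a)} If $B^c$ is finite, then
$\Cap(A,B)=\<V^*,-LV\>_\mu=D(V)=D(V^*)$.

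\textup{(b)} If $A$ is finite and $B$ is replaced by $B_n$ or by
$B\cap K_n$, then $V$, $V^*$ and $\Cap$ converge to $V_{A,B}$,
$V^*_{A,B}$ and $\Cap(A,B)$ as $n\to\infty$.

\textup{(c)} For all $A$ and $B$, the same convergence holds if $A$ is
replaced by $A\cap K_n$. Moreover $\Cap(A,B)=\Cap^*(A,B)$, and $D(V)$
and $D(V^*)$ are at most $\Cap(A,B)$.

\textup{(d)} If $X$ reaches $B$ almost surely from every site, then
$\Cap(A,B)=\pcap(A,B)$.
\end{lemma}

\begin{proof}
In (a), $\<f,-LV\>_\mu=\Cap(A,B)$ and $\<-L^*V^*,f\>_\mu=\Cap^*(A,B)$
for every $f$ equal to $1$ on $A$ and to $0$ on $B$. Taking $f=V$ and
$f=V^*$ proves (a), and also $\Cap=\Cap^*$ when $B^c$ is finite.

The potentials converge in (b) and (c) because, on $\{T_A<\infty\}$, the
chain visits finitely many sites before $T_A$. The capacities in (b)
then converge by dominated convergence.

If $A'\subset A''$ and $B^c$ is finite, then
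\[
\Cap(A',B)=\<V^*_{A'',B},-LV_{A',B}\>_\mu
=\<-L^*V^*_{A'',B},V_{A',B}\>_\mu\le\Cap(A'',B)\;.
\]
By (b), this monotonicity holds for all $B$ and all finite
$A'\subset A''$. This gives the convergence of the capacities in (c).
The remaining assertions of (c) follow from (a) by taking limits and
using Fatou's lemma.

Assertion (d) is clear for finite $A$. By \eqref{rev},
$\pcap(A,B)=\sum_{b\in B}M(b)\bb P^*_b[T_A<T_B^+]$, and the right hand
side is continuous along increasing sequences of sets $A$.
\end{proof}

The main step is a discrete double obstacle problem, an elementary
instance of the variational inequalities of Stampacchia \cite{st}. We
shall use the identity
\begin{equation}
\label{UU}
2\<-L^*F,H\>_\mu-D(H)\;=\;\<2F-H,-LH\>_\mu\;,\quad F,H\in C_c\;.
\end{equation}

\begin{lemma}
\label{obst}
Let $F\in C_c$ take values in $[0,1]$. There exists $H$ with
$|H-F|\le m_F$ such that, for every $U:E\to[0,1]$,
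\[
\<2F-H,-LH\>_\mu\;\ge\;\<U,-LH\>_\mu\;.
\]
\end{lemma}

\begin{proof}
Put $\ell=F-m_F=\max\{0,2F-1\}$ and $u=F+m_F=\min\{2F,1\}$. The map
\[
H\;\longmapsto\;\max\{\ell,\min\{PH,u\}\}
\]
is continuous and preserves the finite dimensional box
$\{\ell\le H\le u\}$. By Brouwer's theorem it has a fixed point $H$.

Suppose that $(LH)(x)<0$. Then $H(x)>(PH)(x)\ge0$, so that
$H(x)=\ell(x)>0$, and therefore $2F(x)-H(x)=1$. Suppose that
$(LH)(x)>0$. Then $H(x)<(PH)(x)\le1$, so that $H(x)=u(x)<1$, and
therefore $2F(x)-H(x)=0$. It follows that $(2F-H-U)(-LH)\ge0$ at every
site. Since $H\in C_c$, the function $\mu\,LH$ is summable, and we may
sum over $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We start with the lower bound. Fix finite sets $A'\subset A$ and
$B'\subset B$, and let $\nu=-\mu\,L^*V^*_{A',B'}$. This function
vanishes off $A'\cup B'$, and its sum over $A'$ is $\Cap(A',B')$. Let
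$f\in C_c$ take values in $[0,1]$. By \eqref{UU} and Lemma \ref{obst},
applied to $f$ with $U=V^*_{A',B'}$,
\begin{equation}
\label{low}
\mc D(f)\;\ge\;\sum_x\nu(x)H(x)\;\ge\;
\sum_{x\in A'\cup B'}\big\{\nu(x)f(x)-|\nu(x)|\,m_f(x)\big\}\;.
\end{equation}
The right hand side is a continuous function of finitely many values of
$f$. Hence it also bounds $\oD(f)$ from below, for every
$f:E\to[0,1]$. If $F=1$ on $A$ and $F=0$ on $B$, we obtain
$\oD(F)\ge\Cap(A',B')$. Letting $B'$ increase to $B$, and then $A'$ to
$A$, gives $\oD(F)\ge\Cap(A,B)$. Since $\mc D\ge\oD$, this proves the
lower bound in \eqref{main1} and in \eqref{main2}.

For the upper bound, suppose first that $B^c$ is finite, and let
$F=F_{A,B}$. If $|H-F|\le m_F$, then $H=V+k$ and $2F-H=V^*-k$, where $k$
vanishes on $A\cup B$. As $V$ and $V^*$ are harmonic on the support of
$k$, for $L$ and $L^*$ respectively,
\[
\<2F-H,-LH\>_\mu\;=\;\<V^*,-LV\>_\mu-D(k)\;\le\;\Cap(A,B)\;.
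\]
Thus $\mc D(F_{A,B})\le\Cap(A,B)$.

Now let $A$ be finite and $B$ arbitrary. The previous bound applies to
$B_n$. By Lemma \ref{basic}(b), it proves \eqref{main2} and shows that
$\oD(F_{A,B})\le\Cap(A,B)$. Finally, for infinite $A$, apply this
inequality to $A\cap K_n$, and use Lemma \ref{basic}(c) and the lower
semicontinuity of $\oD$.
\end{proof}

\section{Flows and proof of Theorems \ref{flows}, \ref{rec}, \ref{two}
and \ref{thom}}
\label{sec4}

We first record some identities. If $f\in C_c$, or if $\varphi$ vanishes
outside a finite set of arcs, then
\begin{equation}
\label{ibp}
\<\varphi,\Psi_f\>\;=\;\sum_xf(x)\,(\dv\varphi)(x)\;.
\end{equation}
By stationarity, $\sum_yc_a(x,y)=0$. Hence, for $g$ bounded or of finite
energy,
\begin{equation}
\label{div}
\begin{gathered}
\dv\Phi_g=-\mu\,L^*g\;,\qquad \dv\Psi_g=-\mu\,Sg\;,\\
(\dv\Upsilon_g)(x)=\sum_yc_a(x,y)[g(y)-g(x)]
=\frac{\mu(x)}2\,\big((L-L^*)g\big)(x)\;.
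\end{gathered}
\end{equation}
If $f\in C_c$ and $D(g)<\infty$, then
\begin{equation}
\label{skew}
\<\Upsilon_g,\Psi_f\>\;=\;-\<\Upsilon_f,\Psi_g\>\;,
\end{equation}
because both sides equal $\sum_{x,y}f(x)c_a(x,y)[g(y)-g(x)]$. In
particular $\<\Upsilon_f,\Psi_f\>=0$. We shall also use that a sequence
of flows which is bounded in norm and converges on each arc converges
weakly.

\begin{proof}[Proof of Theorem \ref{flows}]
Write $H=F+h$. By \eqref{ibp}, \eqref{div} and \eqref{skew}, the
expression in braces in \eqref{DF} equals
\[
2\<\Phi_F,\Psi_H\>-\|\Psi_H\|^2\;=\;
D(F)+2\<\Upsilon_F,\Psi_h\>-\|\Psi_h\|^2\;.
\]
For any flow $\varphi$ with $\|\Upsilon_F-\varphi\|<\infty$, this can be
rewritten as
\[
D(F)+\|\Upsilon_F-\varphi\|^2-\|\Upsilon_F-\varphi-\Psi_h\|^2
+2\sum_xh(x)\,(\dv\varphi)(x)\;.
\]
As $|h|\le m_F$, this proves the inequality $\le$ in \eqref{flows1}.

Let $h$ be a maximizer in the box $\{|h|\le m_F\}$, and put
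$\varphi=\Upsilon_F-\Psi_h$. The derivative of the maximized function
with respect to $h(x)$ is $2(\dv\varphi)(x)$. Therefore
$h\,\dv\varphi=m_F|\dv\varphi|$ at every site, and equality holds for
this flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rec}]
Let $(F,\varphi)$ be admissible, and assume that $\theta=\Phi_F-\varphi$
has finite norm. Fix a finite set $A'\subset A$ and put
$v_n=V_{A',B_n}$. By \eqref{ibp} and \eqref{div},
$\<\Phi_F,\Psi_{v_n}\>=\<F,-Lv_n\>_\mu$, so that
\[
\<\theta,\Psi_{v_n}\>=\Cap(A',B_n)
-\sum_{x\in B_n\setminus B}\mu(x)F(x)(Lv_n)(x)
-\sum_{a\in A}v_n(a)(\dv\varphi)(a)\;.
\]
On $B_n$ we have $\mu(x)(Lv_n)(x)=M(x)\bb P_x[T_{A'}<T^+_{B_n}]$. By
\eqref{rev} for the adjoint chain, the first sum is bounded in absolute
value by
\[
\|F\|_\infty\sum_{a\in A'}M(a)\,\bb P^*_a[T_{K_n^c}<T_B]\;,
\]
which tends to $0$ because $X^*$ reaches $B$. Letting $n\to\infty$,
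\[
\<\theta,\Psi_{V_{A',B}}\>\;=\;\Cap(A',B)
-\sum_{a\in A}V_{A',B}(a)\,(\dv\varphi)(a)\;.
\]
The left hand side is at most $\|\theta\|\Cap(A',B)^{1/2}$, and the last
sum tends to $0$ as $A'$ increases to $A$. Hence
$\Cap(A,B)\le\|\theta\|^2$. By weak convergence we also obtain
$\<\theta,\Psi_V\>=\Cap(A,B)$.

Assume now that the capacity is finite. For $F=F_{A,B}$ and
$\varphi=\Phi_F-\Psi_V$, formula \eqref{div} gives
$\dv\varphi=(\mu/2)(LV-L^*V^*)$, which vanishes off $A\cup B$. The
functions $-\mu LV$ and $-\mu L^*V^*$ are nonnegative on $A$, and by
Lemma \ref{basic}(c) and (d) both have sum $\Cap(A,B)$ there. The pair
is thus admissible. It is a minimizer because
$\|\Phi_F-\varphi\|^2=D(V)\le\Cap(A,B)$.

For any minimizer $(F,\varphi)$, we have
$\|\theta-\Psi_V\|^2=D(V)-\Cap(A,B)\le0$, so that $\theta=\Psi_V$.
Taking divergences, $L^*(F-F_{A,B})=0$ off $A\cup B$. The function
$F-F_{A,B}$ is bounded and vanishes on $A\cup B$. Since $X^*$ reaches
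$B$, it vanishes everywhere.
\end{proof}

In general the optimal flow in a finite volume has sources on the
boundary of that volume, and cannot be used in a larger one. The next
lemma avoids this by replacing the mean of $V$ and $V^*$ with their
product. The flow it uses is the current of the excursions from $A$
which return to $A$ before reaching $B$.

\begin{lemma}
\label{prod}
Assume that $B^c$ is finite, and let
\[
F=VV^*\;,\qquad
\varphi(x,y)=V^*(x)\,c(x,y)\,V(y)-V^*(y)\,c(y,x)\,V(x)\;.
\]
Then $\varphi$ vanishes outside a finite set of arcs, $\dv\varphi$
vanishes off $A$ and has sum $0$, and
\[
\|\Phi_F-\varphi\|^2\;=\;D(F)+\|\Upsilon_F-\varphi\|^2\;\le\;2\Cap(A,B)\;.
\]
\end{lemma}

\begin{proof}
The flow vanishes unless $x$ and $y$ both belong to $B^c$, so its total
divergence is $0$. Moreover $\dv\varphi=\mu\,(V^*LV-VL^*V^*)$ vanishes
off $A$. By \eqref{ibp}, $\<\varphi,\Psi_F\>=0$. Together with
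\eqref{skew}, this gives the equality.

To prove the inequality, observe that
\[
(\Phi_F-\varphi)(x,y)=b(x,y)\,[V(x)-V(y)]\;,\quad
b(x,y)=V^*(x)c(x,y)+V^*(y)c(y,x)\;.
\]
Since $0\le b\le2c_s$,
\begin{align*}
\|\Phi_F-\varphi\|^2\;&\le\;2\sum_{x,y}V^*(x)\,c(x,y)\,[V(y)-V(x)]^2\\
&=\;2\<L^*V^*,V^2\>_\mu+4\<V^*V,-LV\>_\mu\;.
\end{align*}
Both $V^2$ and $V^*V$ equal $1$ on $A$ and $0$ on $B$. The last line is
therefore $-2\Cap(A,B)+4\Cap(A,B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
Given an admissible $F$, take $H=V_{A,B_n}$, with $K_n$ containing the
support of $F$. The expression in braces equals $\Cap(A,B_n)$, which
tends to $\Cap(A,B)$. This proves the lower bound.

Let $(F,\varphi)$ be the pair of Lemma \ref{prod} for $(A,B_n)$. For
every $H\in C_c$ which is constant on $A$ we have
$\<\varphi,\Psi_H\>=0$. Hence
\begin{equation}
\label{weak}
2\<-L^*F,H\>_\mu-D(H)=2\<\Phi_F-\varphi,\Psi_H\>-\|\Psi_H\|^2
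\le\|\Phi_F-\varphi\|^2\;.
\end{equation}
Thus $\Gamma(A,B)\le2\Cap(A,B_n)$, and the upper bound follows.

For reversible chains $\Gamma=\Cap$. To see that the constant $2$ is
attained, let $E=\bb Z$, $\mu=1$, and
\begin{equation}
\label{bias}
r(x,x+1)=\alpha\;,\qquad r(x,x-1)=\beta\;,\qquad\alpha>\beta>0\;.
\end{equation}
Take $A=\{0\}$ and $B=\varnothing$. Then $V(x)=1$ for $x\le0$ and
$V(x)=(\beta/\alpha)^x$ for $x\ge0$, so that
\[
\Cap(A,B)=\alpha-\beta\;,\qquad D(V)=(\alpha-\beta)/2\;.
\]
Let $\chi_n(x)=\min\{1,(2-|x|/n)^+\}$ and $H=t\chi_nV$. For a fixed
admissible $F$, the expression in braces tends to $2t\Cap(A,B)-t^2D(V)$
as $n\to\infty$. Hence $\Gamma(A,B)\ge\Cap(A,B)^2/D(V)=2\Cap(A,B)$.
\end{proof}

The gap is not due to $B$ being empty, nor to our definition of the
capacity. For the walk \eqref{bias} with $A=\{0\}$ and $B=\{1\}$, the
same argument gives $\Gamma(A,B)\ge2\alpha^2/(\alpha+\beta)$, whereas
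$\Cap(A,B)=\pcap(A,B)=\alpha$. Note also that here $\pcap(B,A)=\beta$
and $\Cap(B,A)=\alpha$. So the symmetry of $\pcap$ and its approximation
by finite volumes, stated in \cite[Lemma 2.3]{gl}, require an additional
assumption such as recurrence.

\begin{proof}[Proof of Theorem \ref{thom}]
Let $(g,\psi)$ be admissible with $\|\psi-\Upsilon_g\|<\infty$, and let
$(F,\varphi)$ be the pair of Lemma \ref{prod} for $(A,B_n)$. By
\eqref{ibp}, $\<\psi,\Psi_F\>=1$ and $\<\varphi,\Psi_g\>=0$. Therefore,
by \eqref{skew},
\[
1\;=\;\<\psi-\Upsilon_g,\Psi_F\>-\<\Upsilon_F-\varphi,\Psi_g\>\;.
\]
The Cauchy--Schwarz inequality and Lemma \ref{prod} yield
\[
1\;\le\;2\Cap(A,B_n)\,\big\{D(g)+\|\psi-\Upsilon_g\|^2\big\}\;,
\]
which proves the lower bound.

Suppose that $C=\Cap(A,B)>0$, and put
\[
g=\frac{V^*-V}{2C}\;,\qquad\psi=\frac1C\,\Psi_{F_{A,B}}+\Upsilon_g\;.
\]
By \eqref{div}, $\dv\psi=-\mu\,(LV+L^*V^*)/(2C)$, so that the pair is
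admissible. By the parallelogram identity and Lemma \ref{basic}(c),
\[
D(g)+\|\psi-\Upsilon_g\|^2\;=\;\frac{D(V)+D(V^*)}{2C^2}\;\le\;\frac1C\;.
\]
For the walk \eqref{bias} with $A=\{0\}$ and $B=\varnothing$, the middle
term equals $1/(2C)$. For reversible chains $\mc R=1/C$ by the classical
Thomson principle.
\end{proof}

\section{Harmonic functions and proof of Theorem \ref{liou}}
\label{sec5}

Fix $B\neq\varnothing$, and write $D(\cdot,\cdot)$ for the scalar
product of $\mc H_B$. For $f\in C_c$, the maps
$H\mapsto\<f,-LH\>_\mu$ and $H\mapsto\<f,-L^*H\>_\mu$ are continuous on
$\mc H_B$, by the Cauchy--Schwarz inequality. A bounded sequence in
$\mc H_B$ which converges pointwise converges weakly. In particular
$V_{A,B}\in\mc H_B$ for finite $A$.

For $y\notin B$, let $G(x,y)$ be the expected number of visits to $y$
before $T_B$, starting from $x$, divided by $\lambda(y)$. It is finite,
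and $G(\cdot,y)=G(y,y)V_{\{y\},B}$. If $\rho\in C_c$ vanishes on $B$,
the function $G\rho=\sum_yG(\cdot,y)\rho(y)$ belongs to $\mc H_B$ and
\begin{equation}
\label{green}
-LG\rho=\rho\ \text{ on }B^c\;,\qquad D(G\rho)\le\<\rho,G\rho\>_\mu\;.
\end{equation}
The inequality is an equality when $B^c$ is finite. It follows in
general by replacing $B$ with $B_n$ and using Fatou's lemma.

\begin{lemma}
\label{dual}
Let $A$ be finite and nonempty. Let $\mc N_A$ be the space of functions
$H\in\mc H_B$ which are constant on $A$ and satisfy $LH=0$ off
$A\cup B$. Then
\[
\Gamma(A,B)\;=\;\max_{H\in\mc N_A}\big\{2\<\mb 1_A,-LH\>_\mu-D(H)\big\}\;.
\]
Moreover, $\Gamma(A,B)=\Gamma^*(A,B)$.
\end{lemma}

\begin{proof}
Let $\mc H$ be the closed subspace of $\mc H_B$ formed by the functions
which are constant on $A$. Its finitely supported elements are dense in
it, since an approximating sequence can be corrected on $A$. For
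$F\in C_c$, define $u_F\in\mc H$ by $D(u_F,H)=\<F,-LH\>_\mu$,
$H\in\mc H$. The supremum in the definition of $\Gamma$ equals $D(u_F)$.

The admissible functions are $F=\mb 1_A+f$, where $f\in C_c$ vanishes on
$A\cup B$. The orthogonal complement in $\mc H$ of the corresponding
vectors $u_f$ is $\mc N_A$. Hence $\Gamma(A,B)$ is the squared norm of
the projection of $u_{\mb 1_A}$ on $\mc N_A$, which is the first
assertion. The second follows from \eqref{UU} by the substitution
$H\mapsto2F-H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{liou}]
Assume the Liouville property. We claim that $\mc N_A$ is spanned by
$V$. It suffices to show that a function $H\in\mc N_A$ which vanishes on
$A$ is zero. Put $\rho=-\mb 1_A\,LH$. The Liouville property gives
$H=G\rho$, and then $D(H)\le\<\rho,H\>_\mu=0$ by \eqref{green}. This
proves the claim. By Lemma \ref{dual},
$\Gamma(A,B)=\Cap(A,B)^2/D(V)$.

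It remains to prove that $D(V)=\Cap(A,B)$. For $f\in C_c$ vanishing on
$B$, let $\ell_f(H)=\<f,-L^*H\>_\mu$. By the Liouville property for
$L^*$, these functionals are dense in the dual of $\mc H_B$. Put
$\rho=-\mb 1_A\,LV$, and choose $f_n$ such that $\ell_{f_n}$ converges
in norm to $\<\rho,\cdot\>_\mu$. Since $D(f)=\ell_f(f)$, we have
$D(f)^{1/2}\le\|\ell_f\|$, so that $f_n$ converges in $\mc H_B$ to some
$f_\infty$. Evaluating $\ell_{f_n}$ at $\mb 1_x$ shows that
$-Lf_\infty=\rho$ on $B^c$. By the Liouville property for $L$,
$f_\infty=V$. Therefore
\[
D(V)\;=\;\lim_{n\to\infty}\ell_{f_n}(f_n)\;=\;\<\rho,V\>_\mu\;=\;\Cap(A,B)\;.
\]

Conversely, assume that $\Gamma(\{a\},B)=\Cap(\{a\},B)$ for all
$a\notin B$. Let $h\in\mc H_B$ satisfy $Lh=0$ on $B^c$, and write
$V_a=V_{\{a\},B}$. Applying Lemma \ref{dual} with $H=V_a+th$ gives
\[
D(V_a+th)\;\ge\;\Cap(\{a\},B)\;\ge\;D(V_a)\;,\quad t\in\bb R\;.
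\]
Hence $D(V_a,h)=0$, and $h$ is orthogonal to all the functions $G\rho$
in \eqref{green}.

Fix $x\notin B$, and let
$\rho=\lambda(x)\mb 1_x-r(\cdot,x)\mb 1_{B^c}$. Decomposing the visits
to $x$ according to the previous site gives
\[
\lambda(x)G(\cdot,x)\;=\;\mb 1_x+\sum_{y\notin B}G(\cdot,y)\,r(y,x)\;.
\]
Thus $G\rho=\mb 1_x$ and $G|\rho|\le2\lambda(x)G(x,x)$. Also
$\sum_y\mu(y)|\rho(y)|\le2M(x)$. By \eqref{green}, the functions
$G(\rho\mb 1_{K_n})$ have bounded energy, and they converge pointwise to
$\mb 1_x$. So $h$ is orthogonal to $\mb 1_x$ for every $x\notin B$, and
$h=0$. The same argument applies to $L^*$, since $\Gamma=\Gamma^*$ and
$\Cap=\Cap^*$.

We finally check the two sufficient conditions. By symmetry we only
consider $H\in\mc H_B$ with $LH=0$ on $B^c$. Path reversal gives
\[
\mu(x)G(x,y)=\mu(y)G^*(y,x)\le\mu(y)G^*(x,x)\;.
\]
Hence, under $\bb P_x$, the expected sum of the squared increments of
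the martingale $H(X_{n\wedge T_B})$ is
\[
\sum_{y\notin B}G(x,y)\sum_zr(y,z)[H(z)-H(y)]^2\;\le\;
\frac{2\,G^*(x,x)}{\mu(x)}\,D(H)\;.
\]
If $T_B<\infty$ almost surely, this martingale converges in $L^2$ to
$0$, and $H(x)=0$. Under a sector condition, take $H_n\in C_c$ converging
to $H$ in $\mc H_B$. Then
\[
D(H_n)^2=\<H_n,-L(H_n-H)\>_\mu^2\le C_0\,D(H_n)\,D(H_n-H)\;,
\]
so that $H=0$.
\end{proof}

\section{Recurrence criteria}
\label{sec6}

Assume that $E$ is infinite, and fix a site $o$. The chain is transient
if and only if the quantity
$\Cap(o):=\Cap(\{o\},\varnothing)=M(o)\bb P_o[T_o^+=\infty]$ is
positive. The following result reduces to Lyons' criterion \cite{ly}
when $c_a=0$.

\begin{theorem}
\label{lyons}
For an irreducible chain with a stationary measure, the following are
equivalent.
\begin{enumerate}
\item[(a)] The chain is transient.
\item[(b)] There exist a function $g$ and a flow $\psi$ such that
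$\dv\psi=\mb 1_o$, $D(g)<\infty$ and $\|\psi-\Upsilon_g\|<\infty$.
\item[(c)] There exists $C<\infty$ such that
$f(o)^2\le C\|\Phi_f-\varphi\|^2$ for all $f\in C_c$ and all finitely
supported divergence free flows $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Adding a constant to $g$ adds to $\Upsilon_g$ a divergence free flow,
which can be absorbed in $\psi$. So we may assume that $g(o)=0$, and (a)
and (b) are equivalent by Theorem \ref{thom}. The argument of
\eqref{weak} and Theorem \ref{two} give
$\Cap(o)f(o)^2\le\|\Phi_f-\varphi\|^2$, so (a) implies (c). Lemma
\ref{prod}, with $A=\{o\}$ and $B=K_n^c$, shows that (c) implies
$1\le2C\Cap(o)$.
\end{proof}

\subsection{A cutset criterion}

Let $\Lambda_1\subset\Lambda_2\subset\cdots$ be finite sets containing
$o$. Denote by $\Pi_n$ the set of arcs from $\Lambda_n$ to its
complement, and assume that these sets are pairwise disjoint. Put
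\[
C_n=\sum_{(x,y)\in\Pi_n}c_s(x,y)\;,\qquad
J_n=\sum_{(x,y)\in\Pi_n}|c_a(x,y)|\;.
\]

\begin{theorem}
\label{nash}
For every finite nonempty set $I$ of indices,
\[
\Cap(o)\;\le\;\Big(\sum_{n\in I}\frac1{C_n}\Big)^{-1}+\max_{n\in I}J_n\;.
\]
In particular, the chain is recurrent if
$\sum_{n\,:\,J_n\le\epsilon}C_n^{-1}=\infty$ for every $\epsilon>0$.
\end{theorem}

\begin{proof}
Let $F=\sum_{n\in I}t_n\mb 1_{\Lambda_n}$, where the weights $t_n$ are
proportional to $1/C_n$ and have sum $1$. Then
$D(F)=(\sum_{n\in I}C_n^{-1})^{-1}$. For $n\in I$ and $(x,y)\in\Pi_n$,
the interval $I_n=[F(y),F(x)]$ depends only on $n$. These intervals
cover $[0,1]$ and have disjoint interiors. The function $F$ does not
vary across the other edges.

Apply Theorem \ref{flows} with $\varphi=\Upsilon_F$. By \eqref{div} and
the concavity of $t\mapsto\min\{t,1-t\}$,
\begin{align*}
2\sum_xm_F(x)\,|(\dv\Upsilon_F)(x)|\;&\le\;
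2\sum_{n\in I}\sum_{(x,y)\in\Pi_n}|c_a(x,y)|\,t_n\,[m_F(x)+m_F(y)]\\
&\le\;4\sum_{n\in I}J_n\int_{I_n}\min\{t,1-t\}\,dt\;\le\;\max_{n\in I}J_n\;.
\qedhere
\end{align*}
\end{proof}

For $c_a=0$ this is the inequality of Nash-Williams \cite{nw}. The
second term is optimal: for the walk \eqref{bias} and
$\Lambda_n=\{-n,\dots,n\}$, we have $J_n=\alpha-\beta=\Cap(0)$, and the
first term can be made arbitrarily small. The criterion of \cite[Lemma
5.3]{gl} requires $\sum c_a^2/c_s<\infty$. Here, if
$\sum_nC_n^{-1}=\infty$, it is enough that $J_n$ tends to $0$, however
slowly.

\subsection{Two dimensional cycle random walks}

Consider an irreducible nearest-neighbor walk on $\bb Z^2$, with $\mu=1$
and random conductances $c=c_s+c_a$, where $c_s>0$ and $|c_a|\le c_s$.
For an arc $e$, let $e_+$ and $e_-$ be the centers of the unit squares
to its left and to its right. We assume that
\[
c_a(e)\;=\;W(e_+)-W(e_-)
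\]
for a random function $W$, the winding number or stream function. Such a
flow is divergence free. Let $\mb E$ denote the expectation over the
environment, and put
\[
Q(e)\;=\;c_s(e)+\frac{W(e_+)^2+W(e_-)^2}{c_s(e)}\;.
\]
Gaudilli\`ere and Landim \cite[Lemma 5.5]{gl} proved that the walk is
almost surely recurrent if $\sup_e\mb E[Q(e)]<\infty$.

\begin{theorem}
\label{plane}
Consider the condition
\begin{equation}
\label{mom}
\sup_e\,\mb E\Big[\frac{Q(e)}{\log^\gamma(2+Q(e))}\Big]\;<\;\infty\;.
\end{equation}
If it holds with $\gamma=1$, the walk is almost surely recurrent. For
every $\gamma>1$, there is an environment with $c_s=1$ and
$|c_a|\le1/2$ which satisfies \eqref{mom} and in which the walk is
almost surely transient.
\end{theorem}

In particular, no moment of $W$ of order less than $2$ suffices for
recurrence, even with uniformly elliptic rates. The first assertion uses
the test flow of \cite{gl} with a more slowly varying test function; a
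similar logarithmic gain for reversible walks is due to Berger
\cite{be}. The second assertion rests on Theorem \ref{lyons}. As in
\cite{gl}, the law of the environment is not required to be translation
invariant. Our example is not, and we do not decide whether the exponent
$1$ remains optimal under this additional assumption.

\begin{proof}
Let $F\in C_c$ take values in $[0,1]$, with $F(0)=1$. For a unit square
with center $z$, let $\bar F(z)$ be the average of $F$ over its four
corners. Let $\osc_eF$ be the oscillation of $F$ over the corners of the
two squares adjacent to $e$. The flow
\[
\varphi(e)=2\bar F(e_+)W(e_+)-2\bar F(e_-)W(e_-)
\]
is divergence free, and
$|(\Upsilon_F-\varphi)(e)|\le2\{|W(e_+)|+|W(e_-)|\}\osc_eF$. By Theorem
\ref{flows},
\begin{equation}
\label{osc}
\Cap(0)\;\le\;C\sum_eQ(e)\,(\osc_eF)^2\;.
\end{equation}
Here and below, $C$ is a deterministic constant which may change from
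line to line.

Assume \eqref{mom} with $\gamma=1$. Put $\tilde Q=Q/\log(2+Q)$, and
$d_e=3+|x|$ for $e=(x,y)$. The series $\sum_e\tilde Q(e)d_e^{-3}$ has
finite expectation, so it converges almost surely. Hence there is an
almost surely finite random variable $Z$ such that
$\log(2+Q(e))\le Z\log d_e$ for all $e$. Take
\[
F_n(x)\;=\;\Big(1-\frac{\log\log(3+|x|)-\log\log3}{n}\Big)^+\;.
\]
Then $\osc_eF_n\le C/(n\,d_e\log d_e)$, and $\osc_eF_n=0$ unless
$\log\log d_e\le n+C$. By \eqref{osc}, $\Cap(0)\le CZY_n$, where
\[
Y_n\;=\;\frac1{n^2}\sum_{e\,:\,\log\log d_e\le n+C}
\frac{\tilde Q(e)}{d_e^2\log d_e}\;.
\]
As $\mb E[Y_n]\le C/n$, Fatou's lemma gives $\liminf_nY_n=0$ almost
surely. This proves the first assertion.

Now fix $\gamma>1$. The environment will be a shear flow in a thin wedge
with a random direction. Let $(R,\vartheta)$ be polar coordinates on
$\bb R^2\setminus\{0\}$, where $\vartheta\in(-\pi,\pi]$ is measured from
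a uniformly distributed direction. Choose a smooth function
$\delta:(0,\infty)\to(0,1)$ with $\delta(R)=R^{-1/5}\log^\gamma R$ for
large $R$, and a smooth nonzero function $w$ with compact support in
$(-1,1)$. Put
\[
\xi=\frac{\vartheta}{\delta(R)}\;,\qquad
W=\epsilon\,R^{1/10}\,w(\xi)\;,\qquad
g=\epsilon^{-1}R^{-1/10}\,w'(\xi)\;,
\]
and $g(0)=0$. The functions $W$ and $g$ are smooth away from the origin
and vanish outside the wedge $\{|\xi|\le1\}$. In the wedge, for large
$R$, we have $|\nabla\xi|\le C/(R\delta)$, and therefore
\begin{equation}
\label{grad}
|\nabla W|\le C\,R^{-7/10}\;,\qquad
|\nabla g|\le C\,R^{-9/10}\log^{-\gamma}R\;.
\end{equation}
Set $c_s=1$, and fix $\epsilon>0$ so small that $|c_a|\le1/2$.

For an arc $e$ at a large distance $R$ from the origin,
$Q(e)\le CR^{1/5}$. Moreover, $Q(e)=1$ outside an event of probability
at most $C\delta(R)$. The expectation in \eqref{mom} is thus at most
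$C+C\delta(R)R^{1/5}\log^{-\gamma}R$, which is bounded.

We verify condition (b) of Theorem \ref{lyons} for every direction of
the wedge. For large $k$, the number of arcs in the annulus
$2^k\le R<2^{k+1}$ which lie within distance $2$ of the wedge is at most
$N_k=C\,2^{9k/5}k^\gamma$. By \eqref{grad},
\[
D(g)\;\le\;C+C\sum_{k\ge1}N_k\,2^{-9k/5}k^{-2\gamma}
\;\le\;C+C\sum_{k\ge1}k^{-\gamma}\;<\;\infty\;.
\]

Let $e^*$ be the segment from $e_-$ to $e_+$, so that
$c_a(e)=\int_{e^*}dW$. The differential form
$\omega=2w'(\xi)^2\,d\xi$ is smooth and closed on
$\bb R^2\setminus\{0\}$. Its integral around the origin is
$\kappa=2\int w'(t)^2dt>0$. Define $\psi(e)=\int_{e^*}\omega$. The
segments $e^*$ associated with the four arcs leaving a site $x$ form a
counterclockwise loop around $x$. Hence $\dv\psi=\kappa\mb 1_0$.

On the other hand,
\[
2g\,dW\;=\;\omega+\frac15\,w(\xi)\,w'(\xi)\,\frac{dR}{R}\;.
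\]
For $e=(x,y)$ we have $\Upsilon_g(e)=[g(x)+g(y)]\int_{e^*}dW$. By
\eqref{grad}, this differs from $\int_{e^*}2g\,dW$ by at most
$CR^{-8/5}$. So, for large $R$, $|\psi(e)-\Upsilon_g(e)|\le C/R$ within
distance $2$ of the wedge, and the difference vanishes elsewhere.
Therefore
\[
\|\psi-\Upsilon_g\|^2\;\le\;C+C\sum_{k\ge1}N_k\,2^{-2k}\;<\;\infty\;.
\]
The pair $(g/\kappa,\psi/\kappa)$ satisfies condition (b), and the walk
is transient.
\end{proof}

\end{document}
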